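\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\X}{\ensuremath{\mathbb{X}}}
\newcommand{\T}{\ensuremath{{\mathcal T}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Statistical Circular Symmetry by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Frettl\"oh, the tile orientations in a primitive
  substitution tiling of the plane are uniformly distributed as soon as
  there are infinitely many of them. A short proof by counting is given:
  nearly all tiles of a large supertile can be grouped into sets whose
  orientations go once around the circle in small equal steps. The proof
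  needs neither Weyl's criterion, nor Perron's theorem, nor an irrational
  angle.
\end{abstract}

\maketitle

\section{\bf Introduction} \label{intro}

In this note, we give an elementary proof that a primitive substitution
tiling of the plane with infinitely many tile orientations has
statistical circular symmetry, which means that these orientations are
uniformly distributed. The model case is the pinwheel tiling \cite{rad1}.
It was treated by Radin \cite{rad2}, see also \cite{mps}, and its
relatives by Sadun \cite{sad}. The general statement is a theorem of
Frettl\"oh \cite[Theorem 6.1]{f1}, who points out in \cite{f2} that
Radin's work contains a similar result.

The proof in \cite{f1} extends the one for the pinwheel tiling and has
three ingredients. The structure theory of finitely generated
$\Z$-modules provides two tiles whose relative angle is not in $\pi\Q$.
Weyl's criterion turns the problem into one about powers of matrices of
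exponential sums. Perron's theorem then shows that these powers grow more
slowly than those of the substitution matrix. Later work reaches the
subject through unique ergodicity: see \cite{fr} for tilings of finite
local complexity, and \cite{mrw} for an approach to the pinwheel by
positive operators on compact alphabets.

We use none of these tools. Call a set of tiles a {\em fan} if each tile
is a translate of the previous one turned by a fixed angle $\theta$. If
$\theta$ is small and the fan goes once around the circle, its
orientations are almost uniformly distributed. The main observation is
that {\em the substitution maps a fan to a disjoint union of fans}. So
whatever is covered by fans stays covered, while every other tile produces
a new fan after a bounded number of steps. In the end, nearly everything
is covered.

Two ideas are borrowed. Iterating the substitution to obtain the angles
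$\theta, 2\theta, 3\theta, \ldots$ is a known way to show that the
orientations are dense; it occurs in the proofs of Proposition 3.4 and
Theorem 6.3 in \cite{f1}. Setting aside a fixed proportion of what is
left, again and again, is the idea of Doeblin's argument for Markov
chains, see \cite{df}; for related estimates in tiling theory, see
\cite{fs}. We have not seen the decomposition into fans elsewhere.

Section \ref{sec:tilings} fixes the notation. Section \ref{sec:scs}
recalls the notion of statistical circular symmetry and establishes the
decomposition into fans. The theorem is deduced in Section
\ref{sec:distr}, where we also prove the version for large discs, which is
stated without proof in \cite{f1}. Section \ref{remarks} contains some
complements. No result from the literature enters the proofs.

\section{\bf Substitution Tilings} \label{sec:tilings}

We write $R_\theta$ for the rotation by $\theta$ with centre $0$, and
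$\kappa$ for the reflection in the horizontal axis. Fix {\em prototiles}
$P_1, \ldots, P_m \subset \R^2$, each nonempty, compact, and the closure
of its interior. A {\em tile} of {\em type} $i$ is a copy $T = gP_i + t$,
where $t \in \R^2$ and $g = R_\alpha$ or $g = R_\alpha \kappa$ with
$\alpha \in [0, 2\pi[$. The two forms of $g$ are the two
{\em chiralities}, and $\alpha(T) = \alpha$ is the {\em angle} of $T$. As
usual, prototiles are marked where necessary, so that $T$ determines $i$,
$g$ and $t$. (Readers who prefer to exclude reflections may ignore
$\kappa$ throughout.) A {\em patch} is a finite set $W$ of tiles with
disjoint interiors, and $\#W$ is the number of its tiles. A {\em tiling}
is a set of tiles with disjoint interiors which covers the plane.

A (self-similar) {\em substitution} $\sigma$ with factor $\lambda > 1$
assigns to each $P_i$ a patch $\sigma(P_i)$ whose union is $\lambda P_i$.
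It acts on tiles by $\sigma(gP_i + t) = g\sigma(P_i) + \lambda t$, and on
patches tile by tile. Hence
\begin{equation} \label{equiv}
 \sigma^n(gT + t) = g\,\sigma^n(T) + \lambda^n t
\end{equation}
for all tiles $T$, all $g \in O(2)$ and all $t \in \R^2$. The patches
$\sigma^n(T)$ are the {\em supertiles of order} $n$. By \eqref{equiv}, a
congruent copy of a supertile is a supertile of the same order. A
supertile of order $n+k$ is of the form $\sigma^n(Q)$ with $Q$ a supertile
of order $k$, so it splits into $\#Q$ supertiles of order $n$.

\begin{defi}
The {\em tiling space} $\X_\sigma$ consists of the tilings all of whose
finite subsets are contained in supertiles. The substitution $\sigma$ is
{\em primitive} if for some $k$, and hence for all larger $k$, every
supertile of order $k$ contains tiles of all types.
\end{defi}

\section{\bf Statistical circular symmetry} \label{sec:scs}

The following notions come from \cite[Section 3]{f1}. We call a numbering
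$T_1, T_2, \ldots$ of a tiling {\em admissible} if
$\{T_1, \ldots, T_\ell\}$ is a supertile for infinitely many $\ell$.

\begin{defi} \label{def:scs}
A tiling $\T \in \X_\sigma$ is {\em pinwheel-like} if its tiles have
infinitely many different angles. It has {\em statistical circular
symmetry} if, for every admissible numbering and every interval
$I \subseteq [0, 2\pi[$,
\begin{equation} \label{limit}
 \frac{1}{\ell} \sum_{j=1}^{\ell} 1_I(\alpha(T_j)) \longrightarrow
 \frac{|I|}{2\pi}
\end{equation}
as $\ell \to \infty$ through the values for which
$\{T_1, \ldots, T_\ell\}$ is a supertile.
\end{defi}

The limit along supertiles is the one proved in \cite{f1}, although the
definition there does not restrict $\ell$. We settle the unrestricted
limit as well. It holds when the tiles are numbered by their distance from
the origin (Theorem \ref{thm:discs}). Among admissible numberings, it
holds for suitable ones but not for all (Section \ref{remarks}).

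For a patch $W$ and an interval $I \subseteq [0, 2\pi[$, put
\[ D_I(W) = \sum_{T \in W} \Big( 1_I(\alpha(T)) - \frac{|I|}{2\pi} \Big). \]
Call $W$ {\em $\eps$-balanced} if $|D_I(W)| \le \eps\, \#W$ for all $I$.
Each summand has modulus at most $1$, so the triangle inequality gives the
following rule.
\begin{itemize}
\item[$(*)$] If all but at most $\eps\, \#W$ tiles of $W$ can be grouped
into disjoint $\eps$-balanced patches, then $W$ is $2\eps$-balanced.
\end{itemize}

\begin{defi}
Fix an angle $\theta$. A {\em fan of length} $k$ is a patch of $k$ tiles
which can be listed as $F_1, \ldots, F_k$ such that $F_{j+1}$ is a
translate of $R_\theta F_j$ for $1 \le j < k$.
\end{defi}

The tiles of a fan may lie far apart. They share one type, which we call
the type of the fan. A congruent copy of a fan is a fan, since a
reflection merely reverses the list. Moreover, if
$F = \{F_1, \ldots, F_k\}$ is a fan, then $\sigma^n(F_{j+1})$ is a
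translate of $R_\theta\, \sigma^n(F_j)$, by \eqref{equiv}. Thus each tile
of $\sigma^n(F_1)$ forms a fan with its counterparts in
$\sigma^n(F_2), \ldots, \sigma^n(F_k)$, and
\begin{equation} \label{fans}
 \sigma^n(F) \text{ is a disjoint union of fans of length } k.
\end{equation}

\begin{prop} \label{prop:fans}
Let $\sigma$ be primitive, and suppose that some supertile contains a fan
of length $2$. Let $N \ge 1$ and $\eps > 0$. Then, in every supertile $S$
of sufficiently high order, all but at most $\eps\, \#S$ tiles can be
grouped into disjoint fans of length $N$.
\end{prop}

\begin{proof}
By primitivity, there is $p \ge 1$ such that every supertile of order $p$
contains tiles of all types and a copy of the given supertile, hence a fan
of length $2$. Then every supertile of order $kp$ contains fans of length
$k$ of all types. This is clear for $k=1$. A supertile of order $(k+1)p$
contains $\sigma^{kp}(A)$ and $\sigma^{kp}(B)$ for some fan $A, B$. Any
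fan $F_1, \ldots, F_k$ in $\sigma^{kp}(A)$ can be prolonged, because
$\sigma^{kp}(B)$ contains a translate of $R_\theta F_k$. This completes
the induction.

Put $q = Np$, and let $K$ be the largest number of tiles in a supertile of
order $q$. Let $u_n \in [0,1]$ be the least number such that, in every
supertile of order $n$, all tiles except a proportion of at most $u_n$ can
be grouped into disjoint fans of length $N$. Consider a supertile
$S = \sigma^n(Q)$, with $Q$ of order $q$. Choose a type $i$ for which
$\#\sigma^n(P_i)$ is largest, and a fan $F \subseteq Q$ of length $N$ and
type $i$. Then
\[ \#S \le K\, \#\sigma^n(P_i) \le K\, \#\sigma^n(F). \]
By \eqref{fans}, the part $\sigma^n(F)$ of $S$ splits into fans of length
$N$ without remainder. The rest of $S$ splits into supertiles of order
$n$. Therefore $u_{n+q} \le (1 - 1/K)\, u_n$ for all $n \ge 0$, and so
$u_n \to 0$.
\end{proof}

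\section{\bf Distribution of the Orientations} \label{sec:distr}

We now obtain \cite[Theorem 6.1]{f1}. All that remains is to find a small
$\theta$ and to count the angles in a single fan.

\begin{thm} \label{thm:main}
Let $\sigma$ be a primitive substitution in $\R^2$, and let some
$\T \in \X_\sigma$ be pinwheel-like. Then, for each $\eps > 0$, all
supertiles of sufficiently high order are $\eps$-balanced. In particular,
$\T$ and all other tilings in $\X_\sigma$ have statistical circular
symmetry.
\end{thm}

\begin{proof}
There are infinitely many angles in $\T$, but only finitely many types and
chiralities. So two tiles of $\T$ have the same type, the same chirality,
and angles which differ by some $\theta$ with $0 < \theta < \eps$. They
form a fan of length $2$, and it lies in a supertile.

Let $N = \lceil 2\pi/\theta \rceil$, and let $F$ be a fan of length $N$
whose first tile has angle $\beta$. Modulo $2\pi$, the angles in $F$ are
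the points of $\beta + \theta\Z$ in $[\beta, \beta + 2\pi[$. In this
range, an interval $I \subseteq [0, 2\pi[$ corresponds to at most two
intervals, of total length $|I|$. Hence the number of tiles of $F$ with
angle in $I$ differs from $|I|/\theta$ by at most $2$. Since $|I|/\theta$
differs from $N|I|/(2\pi)$ by at most $1$, we get
\[ |D_I(F)| \le 3 < 2\pi \le \theta N < \eps\, \#F . \]
So fans of length $N$ are $\eps$-balanced. By Proposition \ref{prop:fans}
and $(*)$, all supertiles of sufficiently high order are $2\eps$-balanced.
As $\eps$ was arbitrary, the first claim follows. It implies
\eqref{limit}, because the order of a supertile with $\ell$ tiles tends to
infinity with $\ell$.
\end{proof}

The passage from supertiles to discs is the usual boundary estimate. It
applies to every tiling in $\X_\sigma$, whether or not that tiling has an
admissible numbering.

\begin{thm} \label{thm:discs}
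Let $\sigma$ be as in Theorem \ref{thm:main}, and let $T_1, T_2, \ldots$
be the tiles of any tiling in $\X_\sigma$, numbered by nondecreasing
distance from the origin. Then \eqref{limit} holds as $\ell \to \infty$
through all positive integers, uniformly in the interval and in the
tiling.
\end{thm}

\begin{proof}
Given $\eps > 0$, fix $n$ such that all supertiles of order $n$ are
$\eps$-balanced. Let $d$ be the largest diameter of a prototile, let
$W = \{T_1, \ldots, T_\ell\}$, and let $r$ be the distance of $T_\ell$
from the origin. Each tile contains a disc of a fixed radius, so
$r \to \infty$ as $\ell \to \infty$. The patch $W$ covers the open disc
$U$ of radius $r$ about the origin, whence $\ell \ge r^2/d^2$.

Now $W$ lies in a supertile $S$, whose order is at least $n$ once $\ell$
is large. Split $S$ into supertiles of order $n$. Those which lie inside
$U$ are subsets of $W$, because $W$ covers $U$ and the tiles of $S$ do not
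overlap. All other tiles of $W$ lie in the annulus
$r - \lambda^n d \le \|x\| \le r + d$. Comparing areas, there are $O(r)$
of them, which is at most $\eps \ell$ for large $\ell$. By $(*)$, the
patch $W$ is then $2\eps$-balanced. None of these bounds depends on the
tiling.
\end{proof}

\section{Remarks} \label{remarks}

Throughout this section, $\sigma$ is as in Theorem \ref{thm:main}, and
$K_k$ denotes the largest number of tiles in a supertile of order $k$.

The argument in \cite{f1} treats each type of tile separately, and ours
gives this refinement too. Let $S'$ be the set of tiles of one type in a
supertile $S$ of high order. Each fan in $S$ is either contained in $S'$
or disjoint from it, so the proof of Theorem \ref{thm:main} yields
$|D_I(S')| \le 2\eps\, \#S$. If $k$ is as in the definition of
primitivity, then $\#S \le K_k\, \#S'$. Hence $S'$ is
$2K_k\eps$-balanced.

Next, we justify the comment after Definition \ref{def:scs}. A tiling with
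an admissible numbering is the union of a chain of supertiles
$S_0 \subset S_1 \subset \cdots$. Passing to a subchain, we may assume
that $S_k$ has order at least $k$ and that $\#S_k \ge k K_k\, \#S_{k-1}$
for all $k \ge 1$. Split $S_{k+1}$ into supertiles of order $k$. After the
tiles of $S_k$, list those of these supertiles which share no tile with
$S_k$, one supertile at a time. Then list the remaining tiles of
$S_{k+1}$, of which there are at most $K_k\, \#S_k \le \#S_{k+1}/(k+1)$.
Since also $K_k \le \#S_k/k$, each initial segment $W$ with
$S_k \subseteq W \subseteq S_{k+1}$ consists of disjoint supertiles of
order at least $k$ and of at most $\#W/k$ further tiles. By Theorem
\ref{thm:main} and $(*)$, this admissible numbering satisfies
\eqref{limit} with no restriction on $\ell$.

On the other hand, we may begin each block $S_{k+1} \setminus S_k$ with
all its tiles whose angle lies in $[0,\pi]$. There are
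$(\frac12 + o(1))\, \#S_{k+1}$ of these, while $\#S_k = o(\#S_{k+1})$. So
for $I = [0,\pi]$ the averages in \eqref{limit} have upper limit $1$. This
numbering is admissible too. Thus the unrestricted limit cannot be
demanded of all admissible numberings.

Finally, for one prototile and no reflections, the distribution of the
angles in $\sigma^n(P_1)$ is the $n$-th convolution power of a probability
measure on the circle. In that case, Theorem \ref{thm:main} belongs to the
classical theory of random walks on compact groups \cite{ki}. There, as in
\cite{f1}, the Fourier method also shows that each fixed nontrivial
Fourier coefficient decays exponentially in $n$. Our proof does not give
such a rate, since $q$ and $K$ depend on $\theta$.

\end{document}
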